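\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the Gehring-Hayman inequality]
{A short proof of the Gehring-Hayman inequality for strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kosi\'nski, Nikolov and Thomas showed that Kobayashi geodesics of a
$\mathcal C^{2,\alpha}$-smooth strongly pseudoconvex domain have Euclidean length
comparable to the distance between their endpoints. We deduce this from
Forn\ae ss's embedding theorem and the explicit geometry of the ball.
The proof needs only a $\mathcal C^2$-smooth boundary.
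\end{abstract}

\maketitle

\section{Introduction and motivation}

A classical theorem of Gehring and Hayman \cite{GH} says that the hyperbolic
geodesics of a simply connected proper subdomain of $\CC$ minimize the Euclidean
length $l$, up to a universal factor, among the curves in the domain with the
same endpoints.

For a bounded domain $D\subset\CC^n$, the role of the hyperbolic metric is played
by the Kobayashi-Royden metric
\[
\kappa_D(z;X)=\inf\{\lambda>0: f(0)=z,\ \lambda f'(0)=X
\text{ for some } f\in\mathcal O(\DD,D)\},
\]
where $\DD$ is the unit disc, and by its integrated form, the Kobayashi distance
$k_D$. A \emph{Kobayashi geodesic} is a curve $\gamma:[0,T]\to D$ such that
$k_D(\gamma(t),\gamma(t'))=|t-t'|$ for all $t,t'$. In particular, any curve which
minimizes the $\kappa_D$-length is a geodesic once it is parametrized by that
length.

H\"older-type bounds for the Euclidean length of geodesics were obtained in
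\cite{LWZ} and \cite{NO}. Kosi\'nski, Nikolov and Thomas \cite[Theorem~1]{KNT}
proved the linear bound in strongly pseudoconvex domains with
$\mathcal C^{2,\alpha}$-smooth boundary. Their proof combines the exposing of
boundary points, a global scaling process, Lempert's regularity theory for complex
geodesics, visibility and Gromov hyperbolicity. This note gives a direct proof
which uses none of these tools.

\begin{theorem}\label{thm:main}
For every bounded strongly pseudoconvex domain $D\subset\CC^n$ with
$\mathcal C^2$-smooth boundary there is a constant $C>0$ such that each Kobayashi
geodesic $\gamma$ with endpoints $z,w\in D$ satisfies
\[
|z-w|\le l(\gamma)\le C|z-w|.
\]
\end{theorem}

This contains the theorem of \cite{KNT}, and answers the question raised there of
whether less boundary regularity suffices. We are not aware of an earlier proof in
the $\mathcal C^2$ case.

The idea is to estimate $\cosh k_D(z,w)$ from both sides with the \emph{same} main
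term. After normalization, the upper estimate has an error $O(|z-w|^2)$. The lower
one has an error $O(|z-w|\,l(\gamma))$, but gains a positive multiple of
$l(\gamma)^2$. Subtracting gives the theorem. Such precision is to be expected,
since the linear bound fails for quasi-geodesics \cite[Theorem~1.5]{GW}. The
estimates of $k_D$ in \cite{BB}, \cite{KNO} and \cite{NT}, which hold up to
additive or multiplicative constants, will not be used.

Apart from the basic properties of $k_D$ and the formulas for the ball (see
\cite{JP}), the only result we quote is Forn\ae ss's embedding theorem. Using it to
produce holomorphic support functions is classical, and comparison with inner and
outer quadrics goes back at least to Graham \cite{G}. Our upper estimate uses two
interior balls, as does the one of Nikolov and Thomas \cite[Section~4]{NT}. What is
added here is the gluing of two support functions along the curve in
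Proposition~\ref{prop:low}, and the choice of the intermediate point in
Proposition~\ref{prop:up}. Together they make the two main terms coincide.

\section{A construction of Forn\ae ss and comparison with balls}\label{sec:tools}

From now on $D$ is as in Theorem~\ref{thm:main}. The constants $C$, and those
implicit in $O(\cdot)$ and $\lesssim$, depend only on $D$ and on the embedding
fixed below. We write
$\partial f(z)X=\sum_j\frac{\partial f}{\partial z_j}(z)X_j$, so that
$df(z)X=2\re\partial f(z)X$ when $f$ is real. In the half-plane
$\Pi=\{\re\zeta>0\}$,
\begin{equation}\label{eq:half}
\kappa_\Pi(\zeta;X)=\frac{|X|}{2\re\zeta},\qquad
\cosh k_\Pi(\zeta,\eta)=\frac{|\zeta+\bar\eta|}{2\sqrt{\re\zeta\,\re\eta}}.
\end{equation}

\medskip

{\bf Support functions}. Forn\ae ss's theorem \cite[Theorem~9]{F} provides the
following: \emph{there are a neighborhood $V$ of $\overline D$, a holomorphic
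embedding $\psi:V\to\CC^m$, and a bounded convex domain $\Omega\subset\CC^m$, whose
boundary is $\mathcal C^2$-smooth with positive principal curvatures, such that
$D=\psi^{-1}(\Omega)$ and $\psi$ is transversal to $\partial\Omega$ along
$\partial D$.}

We may assume that $0\in\Omega$. Let $\mu$ be the Minkowski functional of $\Omega$
and put $R=1-\mu^2\in\mathcal C^1(\CC^m)$. Off the origin, the real Hessian of
$\mu^2$ equals $2\,d\mu\otimes d\mu+2\mu\operatorname{Hess}\mu$. It is continuous
and homogeneous of degree $0$. It is also positive definite: on $\partial\Omega$,
the form $\operatorname{Hess}\mu$ has the radial direction in its kernel and is
positive definite on the tangent space $\ker d\mu$. Hence $dR$ is Lipschitz and,
for some $c_0>0$,
\begin{equation}\label{eq:concave}
R(\eta)+dR(\eta)(\xi-\eta)\ge R(\xi)+c_0|\xi-\eta|^2,\qquad \xi,\eta\in\CC^m.
\end{equation}

Take $\chi\in\mathcal C_c^\infty(V,[0,1])$ equal to $1$ near $\overline D$, and set
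$\rho=\chi\cdot(R\circ\psi)+\chi-1$. Then $D=\{\rho>0\}$, $d\rho$ is Lipschitz on
$\CC^n$, and $d\rho\ne0$ on $\partial D$ by transversality. For $z\in D$ put
\[
A_z(x)=\rho(z)+2\partial\rho(z)(x-z).
\]
By Taylor's formula, there is $M>0$ such that
\begin{equation}\label{eq:taylor}
|\rho(x)-\re A_z(x)|\le M|x-z|^2,\qquad z\in D,\ x\in\CC^n.
\end{equation}

Given $z,w\in D$, we shall always write
\begin{gather*}
r=|z-w|,\qquad a=\rho(z),\qquad b=\rho(w),\\
s=\im A_z(w),\qquad N=|a+b+is|.
\end{gather*}
The number $N$ will be the common main term. We have $|a-b|+|s|=O(r)$ and, by
\eqref{eq:taylor} and the Lipschitz continuity of $d\rho$,
\begin{equation}\label{eq:sym}
A_z(w)=b+is+O(r^2),\qquad A_w(z)=a-is+O(r^2).
\end{equation}

\begin{lemma}\label{lem:support}
There are $c>0$ and functions $P_z\in\mathcal O(D)$, $z\in D$, such that
$P_z(z)=\rho(z)$ and, for all $x,z,w\in D$,
\begin{gather}
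\re P_z(x)\ge\rho(x)+2c|x-z|^2,\label{eq:P1}\\
P_z(x)-P_w(x)=is+O(r^2+r|x-w|).\label{eq:P2}
\end{gather}
\end{lemma}

\begin{proof}
Let $P_z(x)=\rho(z)+2\partial R(\psi(z))(\psi(x)-\psi(z))$. As $\psi$ is
bi-Lipschitz on $\overline D$, \eqref{eq:P1} follows from \eqref{eq:concave}. The
values of $P_z-P_w$ at $x$ and at $w$ differ by
\[
2\bigl(\partial R(\psi(z))-\partial R(\psi(w))\bigr)(\psi(x)-\psi(w))=O(r|x-w|).
\]
Expanding $\psi$ at $z$ and using \eqref{eq:sym}, we see that the value at $w$ is
$A_z(w)-b+O(r^2)=is+O(r^2)$.
\end{proof}

\medskip

{\bf Exterior comparison}. We say that $\gamma:[0,T]\to D$ has \emph{speed at most
one} if $k_D(\gamma(t),\gamma(t'))\le|t-t'|$ for all $t,t'$. Since $D$ is bounded,
such a curve is Lipschitz in the Euclidean sense. The Schwarz lemma for
$P_z:D\to\Pi$ can be improved as follows.

\begin{lemma}\label{lem:schwarz}
If $\gamma$ has speed at most one and $z\in D$, then $u=P_z\circ\gamma$ satisfies
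\begin{equation}\label{eq:schwarz}
|u'|+c|\gamma'|^2\le2\re u\quad\text{almost everywhere.}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:P1}, $x\mapsto(P_z(x),\sqrt{2c}\,(x-z))$ maps $D$ holomorphically into
the Siegel domain $\{(u,v)\in\CC\times\CC^n: q>0\}$, where $q=\re u-|v|^2$. This
domain is biholomorphic to the ball, and its Kobayashi-Royden metric is the
Hermitian metric given by the Levi form of $-\log q$. The image $(u,v)$ of $\gamma$
has speed at most one for this metric, so that almost everywhere
\[
\frac{|u'/2-\langle v',v\rangle|^2}{q^2}+\frac{|v'|^2}{q}\le1.
\]
Thus $|u'-2\langle v',v\rangle|\le2q\sqrt{1-|v'|^2/q}\le2q-|v'|^2$, and
\[
|u'|\le2\re u-2|v|^2-|v'|^2+2|v||v'|\le2\re u-\tfrac12|v'|^2.
\]
It remains to note that $|v'|^2=2c|\gamma'|^2$.
\end{proof}

\medskip

{\bf Interior comparison}. In the unit ball $\mathbb B$, with $q(x)=1-|x|^2$,
\[
\cosh^2k_{\mathbb B}(z,x)=\frac{|1-\langle x,z\rangle|^2}{q(z)q(x)}
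=\frac{|q(z)+\partial q(z)(x-z)|^2}{q(z)q(x)}.
\]
The last expression is unaffected by translations, by dilations, and by
multiplication of $q$ by a positive constant, so it applies to every ball. For
$z\in D$ put
\[
q_z(x)=\re A_z(x)-M|x-z|^2.
\]
By \eqref{eq:taylor}, $q_z\le\rho$. Hence $\{q_z>0\}$ is a ball which contains $z$
and lies in $D$, and
\begin{equation}\label{eq:ball}
4\rho(z)\cosh^2k_D(z,x)\le\frac{|\rho(z)+A_z(x)|^2}{q_z(x)}
\quad\text{whenever } q_z(x)>0.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

Both estimates come from a comparison with the points $a$ and $b+is$ of $\Pi$,
which satisfy $2\sqrt{ab}\cosh k_\Pi(a,b+is)=N$.

\subsection{Theorem~\ref{thm:main} -- the lower estimate}

\begin{proposition}\label{prop:low}
Let $\gamma:[0,T]\to D$ be a curve of speed at most one from $z$ to $w$, and let
$L=l(\gamma)$. Then
\[
2\sqrt{ab}\,\cosh T\ge N+\frac{c}{18}L^2-CrL.
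\]
\end{proposition}

\begin{proof}
{\it Step 1. Gluing.} By \eqref{eq:P1}, the function $\re(P_z-P_w)$ is nonpositive
at $z$ and nonnegative at $w$. So there are $t_0\in[0,T]$ and $\sigma\in\mathbb R$
such that $(P_z-P_w)(\gamma(t_0))=i\sigma$. Both $r$ and $|\gamma(t_0)-w|$ are at
most $L$, so \eqref{eq:P2} gives $\sigma=s+O(rL)$. Define
\[
u(t)=\begin{cases}
P_z(\gamma(t)),&0\le t\le t_0,\\
P_w(\gamma(t))+i\sigma,&t_0\le t\le T.
\end{cases}
\]
This is a Lipschitz curve in $\Pi$ from $a$ to $b+i\sigma$. It satisfies
\eqref{eq:schwarz}, because adding an imaginary constant does not affect that
inequality. Put
\[
g=\frac{c|\gamma'|^2}{2\re u},\qquad G=\int_0^Tg\,dt.
\]
By \eqref{eq:schwarz}, $0\le g\le1$ and the $\kappa_\Pi$-length of $u$ is at most
$T-G$. Therefore, by \eqref{eq:half},
\begin{equation}\label{eq:saved}
2\sqrt{ab}\,\cosh(T-G)\ge|a+b+i\sigma|\ge N-CrL.
\end{equation}

{\it Step 2. The saving $G$ controls $L$.} Let $h=\sqrt{ab}\,e^T$, and define
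$t_1\in\mathbb R$ by $ae^{2t_1}=h$. By \eqref{eq:schwarz},
$|(\log\re u)'|\le2$. Integrating from both ends, we get
\[
\re u(t)\le\min\{ae^{2t},be^{2(T-t)}\}=he^{-2|t-t_1|}.
\]
Hence $|\gamma'|\le\sqrt{2hg/c}\;e^{-|t-t_1|}$. Since $0\le g\le1$ and
$\int_{\mathbb R}e^{-|t|}dt=2$, the Cauchy-Schwarz inequality gives
\[
cL^2\le2h\int_0^Tge^{-|t-t_1|}dt\int_0^Te^{-|t-t_1|}dt
\le2h\min\{G,2\}\min\{T,2\}.
\]
As $\min\{t,2\}\le3(1-e^{-t})$ for $t\ge0$, and $G\le T$, it follows that
\begin{align*}
\frac{c}{18}L^2&\le h(1-e^{-G})(1-e^{-T})\le h(1-e^{-G})(1-e^{G-2T})\\
&=2\sqrt{ab}\,\bigl(\cosh T-\cosh(T-G)\bigr).
\end{align*}
Together with \eqref{eq:saved}, this is the assertion.
\end{proof}

\subsection{Theorem~\ref{thm:main} -- the upper estimate}

\begin{proposition}\label{prop:up}
For all $z,w\in D$,
\[
2\sqrt{ab}\,\cosh k_D(z,w)\le N+Cr^2.
\]
\end{proposition}

\begin{proof}
Equality holds when $z=w$, so let $r>0$. Fix $\epsilon>0$ such that
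$\max\{\rho,|\partial\rho|\}\ge\epsilon$ on $D$. A large constant $K\ge1$ will be
fixed in the first two cases, in which all the other constants are independent
of $K$.

\smallskip

{\it Case 1: $r\le1/K$ and $|\partial\rho(z)|\ge\epsilon$.} Put $H=N+Kr^2$ and
define $S>0$ by $|a+b+iS|=H$. By \eqref{eq:half}, it is enough to show that
\begin{equation}\label{eq:goal}
k_D(z,w)\le k_\Pi(a,b+iS).
\end{equation}
The geodesic of $\Pi$ from $a$ to $b+iS$ is an arc of a circle centered on the
imaginary axis, so $|\zeta|^2$ is an affine function of $\im\zeta$ along it.
Consequently it contains the point $\zeta_0=y+iS/2$, where $y>0$ and
\[
4y^2=2a^2+2b^2+S^2=H^2+(a-b)^2.
\]
Note that $H/2\le y\le H$. Moreover, since $Kr\le1$, the number $\tau=y-(a+b)/2$
satisfies
\[
0\le2\tau\le H+|a-b|-(a+b)\le|s|+Kr^2+|a-b|=O(r).
\]

We now find a point of $D$ corresponding to $\zeta_0$. Choose $\nu\in\CC^n$ with
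$2\partial\rho(z)\nu=1$ and $|\nu|\le1/(2\epsilon)$, and set
\[
x=\frac{z+w}{2}+\tau\nu.
\]
Then $|x-z|+|x-w|=O(r)$ and $2\partial\rho(w)\nu=1+O(r)$. As $A_z$ and $A_w$ are
affine, \eqref{eq:sym} gives
\[
A_z(x)=y+is/2+O(r^2),\qquad A_w(x)=y-is/2+O(r^2).
\]
In particular, $q_z(x)$ and $q_w(x)$ are both $y+O(r^2)$. Since $r^2\le2y/K$, both
exceed $y/2$ when $K$ is large, and then $x\in D$. Using \eqref{eq:ball} and
$a,|s|,r^2\le2y$, we obtain
\[
4a\cosh^2k_D(z,x)\le\frac{|a+y+is/2+O(r^2)|^2}{y+O(r^2)}
\le\frac{(a+y)^2+s^2/4}{y}+C_1r^2,
\]
with $C_1$ independent of $K$. On the other hand,
\[
S^2-s^2=H^2-N^2\ge Kr^2H\ge Kr^2y.
\]
So, for $K\ge4C_1$,
\[
4a\cosh^2k_D(z,x)\le\frac{(a+y)^2+S^2/4}{y}=4a\cosh^2k_\Pi(a,\zeta_0),
\]
that is, $k_D(z,x)\le k_\Pi(a,\zeta_0)$. The same computation with $w,b,-s$ in
place of $z,a,s$ gives $k_D(w,x)\le k_\Pi(b+iS,\zeta_0)$. Since $\zeta_0$ lies on
the geodesic from $a$ to $b+iS$, adding these two inequalities proves
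\eqref{eq:goal}.

\smallskip

{\it Case 2: $r\le1/K$ and $a\ge\epsilon$.} For $K$ large we have
$b\ge\epsilon/2$ and $q_z(w)\ge b-2Mr^2\ge b/2$. By \eqref{eq:ball} and
\eqref{eq:sym},
\[
2\sqrt{ab}\,\cosh k_D(z,w)\le\frac{|a+A_z(w)|}{\sqrt{1-2Mr^2/b}}=N+O(r^2).
\]

\smallskip

{\it Case 3: $r>1/K$, with $K$ now fixed.} The center $o_z$ of the ball
$\{q_z>0\}$ satisfies
\[
\rho(o_z)\ge q_z(o_z)=a+|\partial\rho(z)|^2/M\ge\min\{\epsilon,\epsilon^2/M\}.
\]
Thus all these centers lie in one compact subset of $D$, and $k_D(o_z,o_w)=O(1)$.
By \eqref{eq:ball}, $\sqrt a\,e^{k_D(z,o_z)}\lesssim1$ and
$\sqrt b\,e^{k_D(w,o_w)}\lesssim1$. The triangle inequality gives
$\sqrt{ab}\,\cosh k_D(z,w)\lesssim1\lesssim r^2$.
\end{proof}

\subsection{Comparison of the two estimates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=l(\gamma)$. Clearly $r\le L$. The geodesic $\gamma$ has speed at most one
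and $T=k_D(z,w)$, so Propositions~\ref{prop:low} and~\ref{prop:up} give
\[
N+\frac{c}{18}L^2-CrL\le2\sqrt{ab}\,\cosh k_D(z,w)\le N+Cr^2\le N+CrL.
\]
Hence $L\le36Cr/c$.
\end{proof}

\begin{remark}
The same two propositions apply to curves which are not geodesics. An absolutely
continuous curve $\gamma$ from $z$ to $w$ of $\kappa_D$-length $T$ has speed at
most one when parametrized by that length. Using
$CrL\le\frac{c}{36}L^2+O(r^2)$, we get
\[
l(\gamma)^2\lesssim|z-w|^2+\sqrt{\rho(z)\rho(w)}\,
\bigl(\cosh T-\cosh k_D(z,w)\bigr).
\]
\end{remark}

\end{document}
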